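\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of precompactness for the Ricci flow\\
without injectivity radius estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a sequence of complete pointed solutions to the Ricci flow with uniform bounds on the curvature and its derivatives. Glickenstein proved that a subsequence converges to a family of metric spaces, each locally the quotient of a solution to the Ricci flow by a pseudogroup of isometries whose identity component is a Lie group germ. We give an elementary, self-contained proof. The limit space is obtained for all times at once by pulling the distance functions back through the exponential map. The local quotients are identified by lifting a geodesic, and the Lie structure comes from Euler's method.
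\end{abstract}

\section{Introduction}

One studies a singularity of the Ricci flow, or its behavior for large time, by rescaling the solution and passing to a limit. The rescalings are chosen to have bounded curvature. If their injectivity radii are also bounded below, Hamilton's compactness theorem \cite{Ha} provides a limit solution on a manifold. Otherwise the sequence may collapse. Glickenstein \cite{Gl}, building on Fukaya \cite{Fu}, showed that there is still a limit, and that locally it is a quotient of a solution to the Ricci flow.

Lott \cite[Theorem 1.4]{Lo} later assembled these local solutions into a Ricci flow on a Riemannian groupoid. The Lie structure of closed Riemannian groupoids comes from work of Salem \cite{Sa}; see \cite[Section 2.2]{Hi}. For general locally compact local groups of isometries, a Lie structure was obtained by Pediconi \cite{Pe} from Goldbring's solution of the local version of Hilbert's fifth problem \cite{Go}. Our purpose is to prove Glickenstein's theorem without any of this structure theory. We begin with his notion of convergence. The terms in it are explained in Section \ref{background}.

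\begin{definition}\label{convergence}
Pointed Riemannian $n$--manifolds $(\M_i,g_i,q_i)$ \emph{converge locally} to a pointed metric space $(\X,d,y)$ if there are an open neighborhood $V$ of $0$ in $\R^n$, a Riemannian metric $h$ on $V$, a pseudogroup $\Gamma$ of local isometries of $(V,h)$ with well-defined quotient, an open neighborhood $U$ of $y$, and maps $\phi_i\colon(V,0)\to(\M_i,q_i)$ such that
\begin{enumerate}
\item $(\M_i,d_{g_i},q_i)\to(\X,d,y)$ in the pointed Gromov--Hausdorff topology,
\item the identity component of $\Gamma$ is a Lie group germ,
\item $(V/\Gamma,\bar d_h)$ is isometric to $(U,d)$,
\item every $\phi_i$ is a local diffeomorphism, and
\item $\phi_i^*g_i\to h$ in $C^\infty$ on compact sets.
\end{enumerate}
We say that $(\M_i,g_i,p_i)$ converges to $(\X,d,x)$ \emph{in the sense of $C^\infty$--local submersions} if local convergence holds at every $y\in\X$ for suitable points $q_i$, with $q_i=p_i$ when $y=x$.
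\end{definition}

\begin{theorem}[Main Theorem; {\cite[Theorem 3]{Gl}}]\label{main}
Let $(\M_i^n,g_i(t),p_i)$, $t\in[0,T]$, be complete pointed solutions to the Ricci flow. Suppose there are constants $C_k$ such that
\[
|Rm(g_i(t))|\le 1,\qquad |D^kRm(g_i(t))|\le C_k
\]
for all $i$, $k$ and $t$. Then there are a subsequence and a family of complete pointed metric spaces $(\X,d(t),x)$ such that, for every $t\in[0,T]$, the subsequence $(\M_i,g_i(t),p_i)$ converges to $(\X,d(t),x)$ in the sense of $C^\infty$--local submersions. At each $y\in\X$ the data $q_i$, $V$, $\Gamma$, $U$ and $\phi_i$ can be chosen independent of $t$, and the limit metrics $h_y(t)$ solve the Ricci flow.
\end{theorem}

The proof in \cite{Gl} applies Gromov's precompactness theorem on a dense set of times, extends the convergence to the other times, and constructs homeomorphisms between the resulting limits. It then takes Hausdorff limits of the preimages of time-$t$ balls and compares quotients by equivariant Gromov--Hausdorff convergence. For the limit pseudogroup it relies on \cite{Fu}.

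We replace these steps by three observations. First, the exponential map sends the fixed space $\R^n$ \emph{onto} $\M_i$, with uniform local Lipschitz bounds. One application of Arzel\`a--Ascoli to the pulled back distance functions therefore gives $\X$, all the distances $d(t)$, and the projections from the charts to $\X$. Second, with the projections in hand, the formula for the quotient distance follows by lifting a minimizing geodesic. Third, the limit pseudogroup is a closed set of $1$--jets with an explicit smooth multiplication, and a short argument shows that such a set is a submanifold. We use only textbook Riemannian geometry, ordinary differential equations, the inverse function theorem, and the selection theorems of Arzel\`a--Ascoli and Blaschke.

Several ingredients are borrowed. The pseudogroups of the exponential map go back to Gromov \cite{Gr} and are used as here in \cite{Fu,Gl}. Hausdorff limits of their $1$--jets appear in \cite{Lo}. The estimates of Section \ref{estimates} are known \cite{Ei,Ha}, and we include proofs for completeness. Taking limits of distance functions on a fixed parameter space is a familiar device in metric geometry. Lemma \ref{cartan} adapts the proof of the closed subgroup theorem of von Neumann and Cartan, and Machado \cite{Ma} proved a closely related statement for groups. We do not discuss Lott's groupoid or Fukaya's theorem that the Lie algebra is nilpotent, which are not part of Theorem \ref{main}.

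\section{Notation and Background}\label{background}

Manifolds are connected. We write $B(r)$ and $\bar B(r)$ for the open and closed Euclidean balls about $0\in\R^n$, and $\delta$ for the Euclidean metric. The distance function of a metric $g$ is $d_g$. The next three paragraphs recall the conventions of \cite[Section 2]{Gl}.

A \emph{pseudogroup} is a local group in the sense of Pontryagin. It is a topological space $\Gamma$ with a continuous product, defined on an open subset of $\Gamma\times\Gamma$ and associative whenever both sides are defined. It has a right identity, and left inversion is continuous and defined on an open set. It is a \emph{Lie group germ} if a neighborhood of the identity has a smooth structure for which the product and inversion are smooth.

Local isometries of $(V,h)$ may take values in a larger ball on which $h$ is defined. For us they are maps $\gamma\colon B(1/2)\to B(1)$ with $\gamma^*h=h$, where $V\subset B(1/4)$. The quotient $V/\Gamma$ is \emph{well defined} if ``$v=\gamma u$ for some $\gamma\in\Gamma$'' is an equivalence relation on $V$. Its distance function is
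\[
\bar d_h([u],[v])=\inf\{d_h(\gamma u,\gamma'v):\gamma,\gamma'\in\Gamma\},
\]
with $d_h$ measured in the larger ball.

A pointed map of metric spaces is an \emph{$\varepsilon$--approximation} if it changes distances by less than $\varepsilon$ on the ball of radius $1/\varepsilon$ about the basepoint, and the $\varepsilon$--neighborhood of the image of this ball contains the ball of radius $1/\varepsilon-\varepsilon$. Pointed Gromov--Hausdorff convergence means that for every $\varepsilon>0$ there are $\varepsilon$--approximations in both directions for all large $i$.

We shall use Blaschke's selection theorem \cite[Theorem 7.3.8]{BBI} in the following form. Given nonempty closed subsets $S_i$ of a compact metric space, there are a subsequence and a compact set $S$ with two properties: each point of $S$ is the limit of a sequence $a_i\in S_i$, and every limit point of any sequence $a_i\in S_i$ lies in $S$.

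An \emph{exponential chart} at $q\in\M_i$ is a map $\phi=\exp_q\circ F\colon\R^n\to\M_i$, where the exponential map and the orthonormal frame $F\colon\R^n\to T_q\M_i$ refer to $g_i(0)$. The sectional curvatures lie in $[-1,1]$, so we have the following standard facts, with all lengths measured by $g_i(0)$.
\begin{itemize}
\item[(E1)] (Hopf--Rinow) We have $d(q,\phi(u))\le|u|$, and every $m\in\M_i$ equals $\phi(u)$ for some $u$ with $|u|=d(q,m)$.
\item[(E2)] (Rauch) We have $\|d\phi_u\|\le e^{|u|}$ for all $u$. On $B(1)$ the map $\phi$ is a local diffeomorphism and $\delta/2\le\phi^*g_i(0)\le2\delta$.
\item[(E3)] (Gauss lemma) A path of length $\ell<1-|v|$ starting at $\phi(v)$ has a lift starting at $v$, and the lift stays in $\bar B(|v|+\ell)$.
\end{itemize}
For (E3), note that $|\cdot|$ changes along a partial lift by at most its length, so the lift stays in a compact subset of $B(1)$ and can be continued. We also use \emph{uniqueness of lifts}: two continuous maps from a connected space to $B(1)$ coincide if they agree at one point and have the same composition with $\phi$.

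\section{Ricci flow estimates}\label{estimates}

Since $|\partial_t\log g_i(v,v)|\le2n$ for every nonzero tangent vector $v$, we have
\begin{equation}\label{equivalent}
e^{-2n|t-s|}g_i(s)\le g_i(t)\le e^{2n|t-s|}g_i(s).
\end{equation}
Thus lengths at any two times differ by a factor of at most $\Lambda=e^{nT}$.

\begin{lemma}\label{bounds}
Let $\phi$ be an exponential chart of $\M_i$. Every partial derivative in $(u,t)$ of $\phi^*g_i(t)$ is bounded on $B(1)\times[0,T]$, by a constant depending only on its order, $n$, $T$ and the $C_k$.
\end{lemma}

\begin{proof}
We first bound the space derivatives at $t=0$. Parallel translation of $F$ along $s\mapsto\phi(su)$ gives an orthonormal frame $E_a(u)$ at $\phi(u)$. Write $\partial_k\phi=\theta_k^aE_a$ and $D_kE_b=\omega_{kb}^aE_a$, and let $R^l(u)$ be the array of components of $D^lRm$ in this frame. Then $\phi^*g_i(0)$ has entries $\theta_j\cdot\theta_k$, and
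\begin{equation}\label{dR}
\partial_kR^l=R^{l+1}*\theta_k+R^l*\omega_k,
\end{equation}
where $*$ denotes a universal bilinear expression. Put $J(s)=s\theta_k(su)$ and $\Omega(s)=s\omega_k(su)$. Commuting the derivatives in $s$ and $u^k$, first on $\phi(su)$ and then on $E_b(su)$, gives the linear system
\[
J'=\mathbf e_k+\Omega u,\qquad \Omega'=R^0(su)(u,J),\qquad J(0)=0,\quad\Omega(0)=0,
\]
where $\mathbf e_k$ is the $k$th standard basis vector. Suppose that every $R^l$ is bounded in $C^m(B(1))$, as is true for $m=0$. Differentiating the system with respect to the parameter $u$ bounds $\theta$ and $\omega$ in $C^m$. Then \eqref{dR} bounds every $R^l$ in $C^{m+1}$. By induction, all derivatives of $\theta$ are bounded.

Now let $\Theta(t)$ be the Christoffel symbols of $h(t)=\phi^*g_i(t)$. By (E2) and \eqref{equivalent}, $h(t)$ is uniformly equivalent to $\delta$. Under the Ricci flow the tensor $P=\partial_t\Theta$ has the form $h^{-1}*DRc$, so the components of every $D^mP$ are bounded. The difference $D^mP-\partial^mP$ is a polynomial in the $\partial^lP$ and $\partial^l\Theta$ with $l<m$, and
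\[
\partial^m\Theta(t)=\partial^m\Theta(0)+\int_0^t\partial^mP\,ds .
\]
Induction on $m$ therefore bounds $\partial^mP$ and $\partial^m\Theta$. The identity $\partial h=\Theta*h$ now bounds all space derivatives of $h$, and $\partial_th=-2Rc(h)$ bounds the remaining derivatives.
\end{proof}

\section{Convergence of metric spaces}\label{metric}

Choose an exponential chart $\phi_i^0$ at $p_i$. For each nonzero $w\in\Q^n$ choose an exponential chart $\phi_i^w$ at the point $\phi_i^0(w)$. Let $Z=\Q^n\times\R^n$, regarded as a countable disjoint union of copies of $\R^n$, and define
\[
\Phi_i(w,u)=\phi_i^w(u),\qquad
\rho_i(t,\zeta,\zeta')=d_{g_i(t)}\bigl(\Phi_i(\zeta),\Phi_i(\zeta')\bigr).
\]
The point $\Phi_i(w,u)$ is within $g_i(0)$--distance $|w|+|u|$ of $p_i$. So by (E2) and \eqref{equivalent}, the functions $\rho_i$ are uniformly bounded and equicontinuous on compact subsets of $[0,T]\times Z\times Z$. By Arzel\`a--Ascoli we may pass to a subsequence for which $\rho_i\to\rho$ uniformly on compact sets.

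Each $\rho(t)$ is a continuous pseudodistance on $Z$, and $\Lambda^{-1}\rho(0)\le\rho(t)\le\Lambda\rho(0)$. Hence identifying points at distance zero gives a set $\X$ that does not depend on $t$, with mutually bi-Lipschitz distance functions $d(t)$. Let $\pi^w(u)\in\X$ be the class of $(w,u)$. Put
\[
y^w=\pi^w(0)=\pi^0(w),\qquad x=y^0 .
\]

\begin{proposition}\label{GH}
\begin{enumerate}
\item[(a)] The map $\pi^w$ sends $B(R)$ onto the open $d(0)$--ball of radius $R$ about $y^w$. The points $y^w$ are dense, and every $(\X,d(t))$ is complete.
\item[(b)] For all $w$, $u_0$ and $t$, the spaces $(\M_i,d_{g_i(t)},\phi_i^w(u_0))$ converge to $(\X,d(t),\pi^w(u_0))$ in the pointed Gromov--Hausdorff topology.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By (E1), $d(0)(y^w,\pi^w(u))\le|u|$. Conversely, let $y$ be the class of $\zeta\in Z$. By (E1) there are $u_i$ with $\phi_i^w(u_i)=\Phi_i(\zeta)$ and $|u_i|=\rho_i(0,(w,0),\zeta)$. Any limit point $u$ of the $u_i$ satisfies $\pi^w(u)=y$ and $|u|=d(0)(y^w,y)$. This proves the first claim and its analogue for closed balls. Since $\pi^w$ is continuous, closed balls are compact, which gives completeness. Since $\pi^0$ is continuous and onto, $\pi^0(\Q^n)$ is dense.

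(b) Given $\varepsilon>0$, let $R=|u_0|+\Lambda/\varepsilon$. By (E1) and (a), the images of $\bar B(R)$ under $\phi_i^w$ and $\pi^w$ contain the time-$t$ balls of radius $1/\varepsilon$ about the respective basepoints. Define a map from either image to the other by choosing a preimage $u\in\bar B(R)$ of each point and applying the other map to $u$. For the basepoint choose $u_0$, and outside the image extend arbitrarily. Both maps are $\varepsilon$--approximations as soon as $|\rho_i(t)-\rho(t)|<\varepsilon$ for all pairs of points in $\{w\}\times\bar B(R)$.
\end{proof}

\section{Local theory}

Until the last proof of this section we fix $w$ and write $\phi_i=\phi_i^w$ and $\pi=\pi^w$. By Lemma \ref{bounds} we may pass to a subsequence for which
\[
h_i(t)=\phi_i^*g_i(t)\longrightarrow h(t)
\]
in $C^\infty$ on compact subsets of $B(1)\times[0,T]$. The limit is a family of Riemannian metrics, by (E2) and \eqref{equivalent}, and it solves the Ricci flow.

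Let $\Gamma_i$ be the set of continuous maps $\gamma\colon B(1/2)\to B(1)$ with $\phi_i\circ\gamma=\phi_i$ and $|\gamma(0)|\le1/4$. These maps are smooth and preserve $h_i(t)$ for every $t$.

\begin{lemma}\label{deck}
If $\phi_i(u)=\phi_i(u')$ and $|u|+|u'|\le1/4$, there is $\gamma\in\Gamma_i$ with $\gamma(u)=u'$ and $|\gamma(0)|\le|u|+|u'|$. Moreover, every $\gamma\in\Gamma_i$ satisfies
\begin{equation}\label{formula}
\gamma(v)=\exp^{h_i(0)}_{\gamma(0)}(d\gamma_0\,v),\qquad|\gamma(v)|\le|\gamma(0)|+|v| .
\end{equation}
\end{lemma}

\begin{proof}
By (E3), the path $s\mapsto\phi_i((1-s)u)$, $s\in[0,1]$, has a lift starting at $u'$. Its endpoint $o$ satisfies $\phi_i(o)=\phi_i(0)$ and $|o|\le|u|+|u'|$. Put $A=(d\phi_i)_o^{-1}(d\phi_i)_0$. For $v\in B(1/2)$, the geodesic $s\mapsto\phi_i(sv)$ has a lift starting at $o$, namely the $h_i(0)$--geodesic with initial velocity $Av$. Therefore $\gamma(v)=\exp_o^{h_i(0)}(Av)$ defines an element of $\Gamma_i$ satisfying \eqref{formula}. The path $s\mapsto\gamma((1-s)u)$ is also a lift of our first path, and it also ends at $o$. Hence $\gamma(u)=u'$. By uniqueness of lifts, every $\gamma\in\Gamma_i$ is obtained in this way from the pair $u=0$, $u'=\gamma(0)$.
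\end{proof}

We take the limit of $\Gamma_i$ in the finite dimensional space of $1$--jets
\[
j\gamma=(\gamma(0),d\gamma_0)\in\R^n\times\R^{n\times n}.
\]
The sets $j\Gamma_i$ are finite, since the fibers of $\phi_i$ in $\bar B(1/4)$ are finite, and they are uniformly bounded by (E2). After passing to a subsequence they converge to a compact set $S$, by Blaschke's theorem. For a jet $a=(o,A)$ put
\[
f_a(v)=\exp_o^{h(0)}(Av).
\]
Where defined, this is smooth in $(a,v)$, and $jf_a=a$. Suppose that $\gamma_i\in\Gamma_i$ and $j\gamma_i\to a$. The geodesics in \eqref{formula} stay in $\bar B(3/4)$, and geodesics depend smoothly on the metric and the initial data. So $f_a$ is defined on $B(1/2)$, and $\gamma_i\to f_a$ in $C^\infty$ on compact subsets. Define
\[
\Gamma=\{f_a|_{B(1/2)}: a=(o,A)\in S,\ |o|<1/4\},
\]
with the topology of $C^\infty$ convergence on compact sets. Then $j$ is a homeomorphism from $\Gamma$ onto an open subset of $S$. Every $\gamma\in\Gamma$ is the limit of a sequence $\gamma_i\in\Gamma_i$, and therefore
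\begin{equation}\label{invariant}
\gamma^*h(t)=h(t)\ \text{ for all }t,\qquad\pi\circ\gamma=\pi,\qquad|\gamma(v)|\le|\gamma(0)|+|v| .
\end{equation}

\begin{lemma}\label{pseudogroup}
If $\alpha,\beta\in\Gamma$ and $|\alpha(\beta(0))|<1/4$, there is a unique element $\alpha\beta\in\Gamma$ that equals $\alpha\circ\beta$ on $B(1/4)$. With this product $\Gamma$ is a pseudogroup, and every element has a two-sided inverse.
\end{lemma}

\begin{proof}
Take $\alpha_i\to\alpha$ and $\beta_i\to\beta$ in $\Gamma_i$. For large $i$, Lemma \ref{deck} gives $\gamma_i\in\Gamma_i$ with $\gamma_i(0)=\alpha_i(\beta_i(0))$. By uniqueness of lifts, $\gamma_i=\alpha_i\circ\beta_i$ on $B(1/4)$. The $\gamma_i$ converge to the required element, which is unique because it is determined by its jet. The product is clearly continuous with open domain, and $\id$ is an identity. It is associative because both $(\alpha\beta)\gamma$ and $\alpha(\beta\gamma)$ equal $\alpha\circ\beta\circ\gamma$ near $0$.

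To invert $\beta$, use Lemma \ref{deck} to find $\eta_i\in\Gamma_i$ with $\eta_i(\beta_i(0))=0$ and $|\eta_i(0)|\le|\beta_i(0)|$. For large $i$, the maps $\eta_i\circ\beta_i$ and $\beta_i\circ\eta_i$ are lifts of $\phi_i$ on $B(1/4)$ with a fixed point, so both are the identity there. A limit point of the $\eta_i$ is thus a two-sided inverse $\beta^{-1}\in\Gamma$, with $|\beta^{-1}(0)|\le|\beta(0)|$. By associativity it is the only left inverse. If $\beta^{(m)}\to\beta$ in $\Gamma$, the last inequality keeps the inverses of the $\beta^{(m)}$ in a compact subset of $\Gamma$, and each of their limit points is a left inverse of $\beta$. So inversion is continuous.
\end{proof}

We next identify the quotient. Let $r=1/(32\Lambda^2)$, $V=B(r)$ and $U=\pi(V)$. By Proposition \ref{GH}, $U$ is the open $d(0)$--ball of radius $r$ about $y^w$, so it is open for every $d(t)$.

\begin{proposition}\label{quotient}
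For $u,v\in V$ and $t\in[0,T]$,
\[
d(t)(\pi u,\pi v)=\min_{\gamma\in\Gamma}d_{h(t)}(\gamma u,v)=\inf_{\gamma,\gamma'\in\Gamma}d_{h(t)}(\gamma u,\gamma'v).
\]
Consequently $V/\Gamma$ is well defined, and $\pi$ induces an isometry $(V/\Gamma,\bar d_{h(t)})\to(U,d(t))$.
\end{proposition}

\begin{proof}
The $h_i(t)$--length of a path in $B(1)$ bounds the $g_i(t)$--distance between the images of its endpoints. In the limit, $\pi$ is $1$--Lipschitz from $d_{h(t)}$ to $d(t)$. With \eqref{invariant} this gives $d(t)(\pi u,\pi v)\le d_{h(t)}(\gamma u,\gamma'v)$ for all $\gamma,\gamma'\in\Gamma$.

Conversely, join $\phi_i(v)$ to $\phi_i(u)$ by a minimizing $g_i(t)$--geodesic. Its $g_i(t)$--length $\ell_i$ is at most $2\Lambda r$, so its $g_i(0)$--length is at most $2\Lambda^2r$. By (E3) it lifts to a path from $v$ to a point $u_i'$, inside $\bar B(3\Lambda^2r)$. Since $|u|+|u_i'|\le4\Lambda^2r=1/8$, Lemma \ref{deck} gives $\gamma_i\in\Gamma_i$ with $\gamma_i(u)=u_i'$ and $|\gamma_i(0)|\le1/8$. Let $\gamma\in\Gamma$ be a limit point of the $\gamma_i$. The lifted paths have $h_i(t)$--length $\ell_i\to d(t)(\pi u,\pi v)$, and they lie in a compact set on which $h_i(t)\to h(t)$ uniformly. Hence $d_{h(t)}(\gamma u,v)\le d(t)(\pi u,\pi v)$, which proves the formula.

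In particular, $\pi u=\pi v$ exactly when $v=\gamma u$ for some $\gamma\in\Gamma$. The last assertion follows.
\end{proof}

For the Lie structure we use the following form of the closed subgroup theorem. The ambient multiplication in it need not be associative.

\begin{lemma}\label{cartan}
Let $\mu$ be a smooth map from a neighborhood of $(0,0)$ in $\R^N\times\R^N$ to $\R^N$, with $\mu(a,0)=a$ and $\mu(0,z)=z$. Let $S\subset\R^N$ be a closed set containing $0$. Suppose that for all sufficiently small $a\in S$ and $z\in\R^N$,
\begin{equation}\label{closed}
\mu(a,z)\in S\iff z\in S .
\end{equation}
Then $S$ is a smooth submanifold near $0$.
\end{lemma}

\begin{proof}
The differential of $\mu$ at $(0,0)$ is $(a,z)\mapsto a+z$. Consider germs of smooth immersions $\sigma\colon(\R^k,0)\to(\R^N,0)$ with values in $S$, allowing $k=0$, and choose one with $k$ maximal. Let $Y$ be a linear complement of the image of $d\sigma_0$. The map $(b,z)\mapsto\mu(\sigma(b),z)$ is a diffeomorphism between neighborhoods of $0$ in $\R^k\times Y$ and in $\R^N$. By \eqref{closed}, it makes $S$ correspond to $\R^k\times(S\cap Y)$. So it suffices to show that $0$ is isolated in $S\cap Y$.

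Suppose not. Then there are nonzero $z_m\in S\cap Y$ with $\tau_m=|z_m|\to0$ and $z_m/\tau_m\to\xi\in Y$. Let $c$ be the integral curve of the vector field $\Xi(a)=\partial_z\mu(a,0)\,\xi$ with $c(0)=0$, so that $c'(0)=\xi$. Uniformly for small $a$,
\[
\mu(a,z_m)=a+\tau_m\bigl(\Xi(a)+o(1)\bigr)\qquad\text{as }m\to\infty .
\]
Thus the iteration $a_0=0$, $a_{l+1}=\mu(a_l,z_m)$ is Euler's method for $\Xi$, with step $\tau_m$ and error $o(\tau_m)$ per step. By the discrete Gronwall inequality, for small $s\ge0$ the iterates up to $l=\lfloor s/\tau_m\rfloor$ remain small, and the last one tends to $c(s)$ as $m\to\infty$. They lie in $S$ by \eqref{closed}, so $c(s)\in S$.

By the implicit function theorem, $\mu(z_m,z_m')=0$ has a solution $z_m'=-z_m+O(\tau_m^2)$, and $z_m'\in S$ by \eqref{closed}. The same argument with $z_m'$ gives $c(s)\in S$ for small $s\le0$. Now $(b,s)\mapsto\mu(\sigma(b),c(s))$ has values in $S$ and has rank $k+1$ at $0$. This contradicts the choice of $k$.
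\end{proof}

\begin{proposition}\label{lie}
The identity component of $\Gamma$ is a Lie group germ.
\end{proposition}

\begin{proof}
Take $e=j(\id)$ as the origin of the space of jets. Near $e$, the sets $S$ and $j\Gamma$ coincide. The map
\[
\mu(a,z)=j(f_a\circ f_z)
\]
is smooth near $(e,e)$. Since $f_e=\id$, it satisfies $\mu(a,e)=a$ and $\mu(e,z)=z$. For $\alpha,\beta\in\Gamma$ near the identity we have $\mu(j\alpha,j\beta)=j(\alpha\beta)\in S$. Conversely, suppose that $z$ is near $e$ and $\mu(j\alpha,z)=j\gamma$ with $\gamma\in\Gamma$. Composing $\alpha\circ f_z$ and $\gamma$ with $\alpha^{-1}$ gives $z=j(\alpha^{-1}\gamma)\in S$. So \eqref{closed} holds, and Lemma \ref{cartan} makes $\Gamma$ a manifold near the identity. The product is the restriction of $\mu$, so it is smooth. Inversion is smooth by the implicit function theorem applied to $\mu(a,z)=e$.

Finally, left multiplication by $\alpha\in\Gamma$ maps a neighborhood of $\id$ homeomorphically onto a neighborhood of $\alpha$, with inverse given by $\alpha^{-1}$. Thus $\Gamma$ is locally connected and its identity component is open. This component is preserved by inversion, so with the restricted product it is a pseudogroup, and hence a Lie group germ.
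\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with the subsequence and the complete spaces $(\X,d(t),x)$ of Section \ref{metric}. For each $w$ we made two further selections, one for $h$ and one for $S$. Since $\Q^n$ is countable, a diagonal subsequence works for all $w$.

Let $y\in\X$. The radius $r$ does not depend on $w$, so by Proposition \ref{GH}(a) we have $y=\pi^w(u_0)$ for some $w$ and some $u_0\in V$. If $y=x$, take $w=0$ and $u_0=0$. Put $q_i=\phi_i^w(u_0)$. Take the data $\phi_i$, $h(t)$, $V$, $\Gamma$ and $U$ belonging to $w$, and translate the coordinates on $\R^n$ so that $u_0$ becomes the origin. For every $t$, conditions (1), (2) and (3) of Definition \ref{convergence} are Propositions \ref{GH}(b), \ref{lie} and \ref{quotient}. Condition (4) is (E2), and condition (5) is the definition of $h(t)$. Only $h(t)$ depends on $t$, and it solves the Ricci flow.
\end{proof}

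\section{An example}

The following classical example shows why the limit is taken in the space of jets, and not just among the points $\gamma(0)$.

\begin{example}
Let $\M_k$ be the quotient of $\mathbb C\times\R$ by the screw motion
\[
(z,s)\longmapsto\bigl(e^{2\pi\sqrt{-1}/k}z,\ s+k^{-2}\bigr),
\]
and let $p_k$ be the image of the origin. The flat metric is a static solution to the Ricci flow, and the covering map is an exponential chart at $p_k$. The set $\Gamma_k$ consists of the powers of the screw motion that move the origin by at most $1/4$.

Any $k$ consecutive powers realize all rotations by multiples of $2\pi/k$, while their translation parts differ by less than $1/k$. Hence $\Gamma$ consists of all the maps $(z,s)\mapsto(\lambda z,s+\tau)$ with $|\lambda|=1$ and $|\tau|<1/4$. The pulled back distances converge to $\bigl||z|-|z'|\bigr|$, so $\X=[0,\infty)$. Each $\gamma\in\Gamma_k$ is determined by $\gamma(0)$, but in the limit a whole circle of elements fixes the origin.
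\end{example}

\end{document}
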